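# A form of the revised GCH for every limit cardinal

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

[We state the main theorem, compare it with the revised GCH and later work, and list the results we quote.]

**§1 The reduced product proof**

[We prove a labelled form of the revised GCH. It needs no assumption on exponentiation, and for each $\lambda$ only finitely many sizes are exceptional. The revised GCH follows by counting labels.]

**§2 The main theorem in pcf terms**

[We prove the parallel theorem for pcf ideals. It gives a necessary and sufficient condition for the usual conclusion at any singular $\mu$.]

**§3 Applications**

[The usual conclusion holds for $\lambda$ at every singular $\mu<\lambda$ exceeding the number of $\nu\le\lambda$ with $\operatorname{pp}(\nu)>\lambda$.]

## §0 Introduction

For regular $\kappa<\lambda$, the revised power $\lambda^{[\kappa]}$ is the least size of a family $\mathcal P\subseteq[\lambda]^\kappa$ such that every member of $[\lambda]^\kappa$ is covered by fewer than $\kappa$ members of $\mathcal P$. Shelah's revised GCH theorem [Sh:460] says:

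> $(*)$ If $\mu>\aleph_0$ is strong limit and $\lambda\ge\mu$, there are $\sigma<\mu$ and $\mathcal P\subseteq[\lambda]^{<\mu}$ of size $\lambda$ such that every $A\in[\lambda]^{<\mu}$ is a union of fewer than $\sigma$ members of $\mathcal P$. For singular $\mu$, sets of size $\mu$ are allowed too.

In particular $\lambda^{[\kappa]}=\lambda$ for all large enough regular $\kappa<\mu$.

Two improvements have been sought. One is to allow any uncountable limit cardinal $\mu$, above all $\aleph_\omega$ [Sh:666, Conjecture 1.12]. The other is to make the set of exceptional $\kappa$ finite, since arbitrarily large finite sets of exceptions are consistent [GiSh:344].

Sufficient conditions for the first appear in [Sh:460, 2.1, 2.10] and [Sh:513], and Eisworth [E1] simplified the proof of 2.10. Toward the second, [Sh:829] obtains finitely many exceptions for a weak accessibility property of regular $\lambda>\beth_\omega$. A sharper pcf bound for strong limit $\mu$ is in [GiSh:1013], and Matet [M] compares the known formulations.

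We obtain both improvements in ZFC by measuring a subfamily differently. Give the members of $\mathcal P$ distinct *labels*, which are sets, and measure a subfamily by the size of the union of its labels. With one-point labels this is just its cardinality. In general a subfamily of measure $\theta$ has at most $2^\theta$ members, so below a strong limit nothing is lost.

**0.1 Main Theorem.** *Let $\lambda$ be an infinite cardinal. There are a finite set $\Theta$ of infinite cardinals with $\aleph_0\in\Theta$, a set $\mathcal Z$ of at most $\lambda$ subsets of $\lambda$, and sets $P_Z\subseteq\lambda$ for $Z\in\mathcal Z$, such that the following hold. Write $\theta(\kappa)=\max\{\theta\in\Theta:\theta\le\kappa\}$.*

*(a) For every infinite $A\subseteq\lambda$ there is $\mathcal Y\subseteq\mathcal Z$ with*
$$A=\bigcup_{Z\in\mathcal Y}P_Z\qquad\text{and}\qquad\Bigl|\bigcup\mathcal Y\Bigr|\le\theta(|A|).$$

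*(b) For every uncountable limit cardinal $\mu$ there is $\theta<\mu$ such that every infinite $A\in[\lambda]^{<\mu}$ has such a representation with $|\bigcup\mathcal Y|\le\theta$. For singular $\mu$, sets of size $\mu$ are allowed too.*

This implies $(*)$; see 1.4. It also applies to $\mu=\aleph_\omega$ whatever the continuum is, and to sizes between $\theta$ and $2^\theta$, where $(*)$ gives no information. Clause (a) is easy for sets with $2^{|A|}\ge\lambda$, so its content lies in the smaller sets.

The method also yields the conclusion of $(*)$ without labels, with covering in place of equality, under a hypothesis that cannot be weakened.

**0.2 Theorem.** *For singular $\mu$ and $\lambda>\mu$ the following are equivalent.*

*(a) There are $\sigma<\mu$ and $\mathcal P\subseteq[\lambda]^{<\mu}$ of size $\lambda$ such that every $A\in[\lambda]^{\le\mu}$ is covered by fewer than $\sigma$ members of $\mathcal P$.*

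*(b) Whenever $\mathfrak c$ is a set of fewer than $\mu$ regular cardinals in $(\mu,\lambda]$ and $\mathcal X\subseteq J_{<\lambda^+}[\mathfrak c]$ has size at most $\mu$, there is $\mathcal X'\subseteq J_{<\lambda^+}[\mathfrak c]$ of size less than $\mu$ such that each member of $\mathcal X$ is included in a member of $\mathcal X'$.*

Clause (b) follows from the bound $|\operatorname{pcf}(\mathfrak c)\cap\lambda^+|<\mu$, the kind of hypothesis used in [Sh:460, 2.10]. Unlike that bound, it concerns only the ideal at $\lambda^+$, and assumes nothing about the ideals at smaller cardinals. For example, we deduce in 3.2 that if $\lambda>\aleph_\omega$ and fewer than $\aleph_\omega$ singular $\nu\le\lambda$ have $\operatorname{pp}(\nu)>\lambda$, then $\lambda^{[\aleph_n]}=\lambda$ for all large $n$.

We do not prove that 0.2(b) always holds. So the $\aleph_\omega$ conjecture without labels is not settled here.

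Several ideas are borrowed. Representing $\lambda$ by a minimal reduced product and applying the induction hypothesis in each coordinate is Shelah's method ([Sh:460, §2], [Sh:829]; see [AM, §8]). The ranks, and the ideal attached to a minimal function, go back to Galvin and Hajnal [GH]. What is new, to our knowledge, is the labelled induction hypothesis. It passes through the reduced product without the pigeonhole step at which the earlier proofs use their assumptions on $\mu$.

**0.3 Notation and quoted results.** A set $\mathfrak a$ of regular cardinals is *progressive* if $|\mathfrak a|<\min\mathfrak a$. It is *$\Lambda$-small* if $\operatorname{pcf}(\mathfrak a)\subseteq\Lambda$. Its $\Lambda$-small subsets form the ideal $J_{<\Lambda}[\mathfrak a]$.

The number $\operatorname{cov}(\lambda,\kappa^+,\kappa^+,\sigma)$ is the least size of a family in $[\lambda]^{\le\kappa}$ such that every member of $[\lambda]^{\le\kappa}$ is covered by fewer than $\sigma$ of its members.

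For $\operatorname{cf}\nu\le\tau<\nu$, $\operatorname{pp}_\tau(\nu)$ is the supremum of the cofinalities of $\prod\mathfrak e/D$. Here $\mathfrak e$ is a cofinal subset of $\nu$ consisting of at most $\tau$ regular cardinals, and $D$ is an ultrafilter on $\mathfrak e$ containing no bounded set. We write $\operatorname{pp}(\nu)$ for $\operatorname{pp}_{\operatorname{cf}\nu}(\nu)$.

For a fixed singular $\mu$, a set is *admissible* if it consists of at most $\mu$ regular cardinals, all above $\mu$.

We use the following theorems of Shelah.

**(F1)** ([Sh:g], [AM].) Let $\mathfrak a$ be progressive and nonempty.

- $\operatorname{cf}(\prod\mathfrak a)=\max\operatorname{pcf}(\mathfrak a)$.
- $\prod\mathfrak a/J_{<\Lambda}[\mathfrak a]$ is $\Lambda$-directed.
- $J_{<\Lambda}[\mathfrak a]$ is generated by at most $|\operatorname{pcf}(\mathfrak a)\cap\Lambda|$ sets.
- If $\mathfrak b\subseteq\operatorname{pcf}(\mathfrak a)$ is progressive, then $\operatorname{pcf}(\mathfrak b)\subseteq\operatorname{pcf}(\mathfrak a)$. Moreover, each member of $\operatorname{pcf}(\mathfrak b)$ lies in $\operatorname{pcf}(\mathfrak b_0)$ for some $\mathfrak b_0\subseteq\mathfrak b$ of size at most $|\mathfrak a|$ (localization).

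**(F2)** ([Sh:g, II 5.4]; see also [E2].) Let $\aleph_0<\sigma=\operatorname{cf}\sigma\le\kappa<\lambda$. Then $\operatorname{cov}(\lambda,\kappa^+,\kappa^+,\sigma)>\lambda$ iff some set $\mathfrak a$ of at most $\kappa$ regular cardinals in $(\kappa,\lambda]$ carries a proper $\sigma$-complete ideal $J$ with $\operatorname{tcf}(\prod\mathfrak a/J)>\lambda$. Equivalently, some such $\mathfrak a$ is not a union of fewer than $\sigma$ sets that are $\lambda^+$-small.

**(F3)** ([Sh:g, II §1], [AM, §2].) Let $\mu$ be singular and $J$ a proper ideal on a set $W$ with $|W|<\mu$. Let $\chi$ and $f(j)$, for $j\in W$, be regular cardinals above $\mu$, with $\prod f/J$ being $\chi^+$-directed. Then there are regular $g(j)<f(j)$ such that $\operatorname{tcf}(\prod g/J)=\chi$ and $\{j:g(j)<\kappa\}\in J$ for every $\kappa<\mu$.

**(F4)** ([Sh:460, Claim 2.6(1)], with $\sigma=\aleph_0$.) Let $\mu$ be singular and $\Lambda>\mu^{+\mu}$ regular. Let $\mathfrak a_i$, for $i\in I$, be admissible and $\Lambda$-small, with $|I|\le\mu$. Then there are finite $\mathfrak b_i\subseteq\operatorname{pcf}(\mathfrak a_i)$ such that for every $w\subseteq I$,
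$$\bigcup_{i\in w}\mathfrak a_i\text{ is $\Lambda$-small}\iff\bigcup_{i\in w}\mathfrak b_i\text{ is $\Lambda$-small}.$$
(The cited claim takes the list to be no longer than the size of its union. Adding $\mu$ singletons to the list arranges this.)

**(F5)** ([Sh:g, II 2.3].) If $\tau<\nu'<\nu\le\operatorname{pp}_\tau(\nu')$ and both $\nu'$ and $\nu$ have cofinality at most $\tau$, then $\operatorname{pp}_\tau(\nu)\le\operatorname{pp}_\tau(\nu')$.

## §1 The reduced product proof

The induction is easier for sequences than for sets.

**1.1 Definition.** Let $X$ be an infinite set and $\kappa,\theta$ infinite cardinals. We write $\kappa\to_X\theta$ if there are a set $T$ of at most $|X|$ nonempty partial functions from $\theta$ to $X$, and functions $F_t:\kappa\to X$ for $t\in T$, such that every $x:\kappa\to X$ has a *code*. A code of $x$ is a function $y:\theta\to X$ satisfying
$$(\forall\zeta<\kappa)(\exists t\in T)\,[\,t\subseteq y\ \text{ and }\ F_t(\zeta)=x(\zeta)\,].$$

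The relation depends on $X$ only through $|X|$, and it persists when $\theta$ is increased. To verify it, we may use any set of size at most $\theta$ as the domain of the codes.

**1.2 Theorem.** *Let $\kappa_0<\kappa_1<\cdots$ be infinite cardinals. For every infinite cardinal $\lambda$ there is $m<\omega$ such that $\kappa_n\to_\lambda\kappa_m$ for all $n<\omega$.*

We first record the easy cases and draw the conclusions.

**1.3 Observation.**

1. If $2^\theta\ge\lambda$, then $\kappa\to_\lambda\theta$ for every $\kappa$.
2. If $\kappa\le\theta$, then $\kappa\to_\lambda\theta$.
3. If $2^\kappa\le\lambda$ and $\operatorname{cov}(\lambda,\kappa^+,\kappa^+,\aleph_1)\le\lambda$, then $\kappa\to_\lambda\aleph_0$.

*Proof.* (1) Choose distinct nonempty $u_\alpha\subseteq\theta$ for $\alpha<\lambda$. Let $t_\alpha$ be the zero function on $u_\alpha$, and let $F_{t_\alpha}$ be constantly $\alpha$. The zero function on $\theta$ codes every $x$.

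(2), (3) In (3) put $\theta=\aleph_0$. By (1) we may assume $\theta<\lambda$. In both cases there are $f_\alpha:\kappa\to\lambda$, for $\alpha<\lambda$, such that the graph of each $x:\kappa\to\lambda$ is covered by the graphs of at most $\theta$ of them. For (2) take the constant functions. For (3) take all functions whose range is included in a member of a covering family; there are at most $\lambda\cdot2^\kappa=\lambda$ of these.

Let $T$ consist of the one-point functions $t=\{(\xi,\alpha)\}$, with $F_t=f_\alpha$. A list of the indices used to cover $x$ is a code of $x$. $\square$

*Proof of 0.1 from 1.2.* Put $\theta_0=\aleph_0$. Given $\theta_n$, let $\theta_{n+1}$ be the least infinite $\kappa$ for which $\kappa\to_\lambda\theta_n$ fails, if there is one. The sequence is strictly increasing by 1.3(2), and so it terminates by 1.2.

Let $\kappa_*$ be the least infinite cardinal with $2^{\kappa_*}\ge\lambda$. Let $\Theta$ consist of $\kappa_*$ and the $\theta_n$. Then $\kappa\to_\lambda\theta(\kappa)$ for every infinite $\kappa$.

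It suffices to treat the sets of each infinite size $\kappa\le\lambda$ separately, using at most $\lambda$ nonempty labels inside a set of size at most $\lambda$. These sets can then be identified with pairwise disjoint subsets of $\lambda$.

If $\kappa\ge\kappa_*$, label the singletons of $\lambda$ by distinct nonempty subsets of $\kappa_*$.

Suppose $\kappa<\kappa_*$, and put $\theta=\theta(\kappa)$. Let $T$ and $\langle F_t\rangle$ witness $\kappa\to_\lambda\theta$. Let $U$ be the set of $\kappa$-sequences of subsets of $\theta$, so $|U|=2^\kappa<\lambda$. For $t\in T$ and $u\in U$ take the label $Z=t\cup\{u\}\subseteq(\theta\times\lambda)\sqcup U$, and put
$$P_Z=\{F_t(\xi):\xi<\kappa,\ u(\xi)=\operatorname{dom}t\}.$$

Let $A$ be the range of $x:\kappa\to\lambda$, and let $y$ code $x$. For each $\zeta$ choose $t_\zeta\in T$ with $t_\zeta\subseteq y$ and $F_{t_\zeta}(\zeta)=x(\zeta)$. Put $u(\zeta)=\operatorname{dom}t_\zeta$ and $Z_\zeta=t_\zeta\cup\{u\}$. If $u(\xi)=u(\zeta)$, then $t_\xi=t_\zeta$, because both are restrictions of $y$. Hence $x(\zeta)\in P_{Z_\zeta}\subseteq A$. All the $Z_\zeta$ are included in $y\cup\{u\}$, which has size $\theta$. This proves (a).

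For (b) take $\theta=\max(\Theta\cap\mu)$. If $\mu$ is singular, increase $\theta$ to be at least $\operatorname{cf}\mu$, and split a set of size $\mu$ into $\operatorname{cf}\mu$ smaller infinite sets. $\square_{0.1}$

**1.4 Conclusion.** *Let $\lambda$ and $\Theta$ be as in 0.1.*

1. *Every infinite $A\subseteq\lambda$ is a union of at most $2^{\theta(|A|)}$ of the sets $P_Z$.*
2. *The revised GCH theorem $(*)$ holds.*
3. *$\lambda^\kappa=\lambda^{\theta(\kappa)}\cdot2^\kappa$ for every infinite $\kappa\le\lambda$.*

*Proof.* (1) The labels used are subsets of one set of size $\theta(|A|)$.

(2) Take $\theta$ from 0.1(b) and put $\sigma=(2^\theta)^+<\mu$. Let $\mathcal P$ consist of the singletons and those $P_Z$ of size less than $\mu$.

(3) A set of size $\kappa$ is determined by at most $\kappa$ labels, all inside one member of $[\lambda]^{\theta(\kappa)}$. $\square$

Clause (3) recovers the theorem of Hajnal and Shelah that $\{\lambda^\kappa:2^\kappa\le\lambda\}$ is finite. It also shows that exceptional sizes do occur: if $\lambda$ is a singular strong limit, then $\operatorname{cf}\lambda\in\Theta$.

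Given an ideal $J$, call two functions with the same domain *$J$-different* if the set on which they agree belongs to $J$.

**1.5 Claim.** *Suppose $\theta$ is infinite, $2^\theta\le\lambda$ and $\operatorname{cov}(\lambda,\theta^+,\theta^+,\aleph_1)>\lambda$. Then there are a set $W$ of size at most $\theta$, proper $\aleph_1$-complete ideals $J\subseteq J'$ on $W$, infinite ordinals $X_j<\lambda$ for $j\in W$, and functions $h_\alpha:W\to\lambda$ for $\alpha<\lambda$, such that:*

*(a) the $h_\alpha$ are pairwise $J$-different;*

*(b) $\{j:h_\alpha(j)\notin X_j\}\in J'$ for each $\alpha$;*

*(c) if $B\subseteq W$ and $B\notin J'$, every family of pairwise $J$-different members of $\prod_{j\in B}X_j$ has size at most $\lambda$.*

*Proof.* The hypothesis implies that $\theta$ is uncountable. By (F2) there are a set $W$ of size at most $\theta$, a proper $\aleph_1$-complete ideal $J$ on $W$, and a $<_J$-increasing sequence of $\lambda^+$ functions from $W$ to $\lambda$.

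Let $g$ map $B\subseteq W$ to infinite cardinals. Call $g$ *large on $B$* if $\prod_{j\in B}g(j)$ contains a sequence of length $\lambda^+$ whose terms are pairwise $J$-different. This is automatic when $B\in J$.

The constant function $\lambda$ is large on $W$. Since $<_J$ is well founded, we can choose $f\le\lambda$ which is large on $W$ and $<_J$-minimal with this property. The set $\{j:f(j)=\aleph_0\}$ belongs to $J$, as otherwise $\lambda^+\le2^\theta$. After changing $f$ on this set, all its values are uncountable cardinals. Let $\langle h_\alpha:\alpha<\lambda^+\rangle$ witness that $f$ is large.

Let $J'$ consist of the sets $B$ on which some $g$, with $g(j)<f(j)$ for all $j\in B$, is large. Then $J\subseteq J'$, and $J'$ is closed under subsets. Witnesses on countably many disjoint sets can be glued term by term, because $J$ is $\aleph_1$-complete. So $J'$ is an $\aleph_1$-complete ideal. It is proper by the minimality of $f$. Moreover:

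> $\otimes$ If $\prod_{j\in B}f(j)$ has a pointwise cofinal subset of size at most $\lambda$, then $B\in J'$.

Indeed, in that case a single $d\in\prod_{j\in B}f(j)$ bounds $h_\alpha\restriction B$ for $\lambda^+$ many $\alpha$. Thus $j\mapsto|d(j)|+\aleph_0$ is large on $B$ and lies below $f$.

By $\otimes$ and $2^\theta\le\lambda$, the set $W_0=\{j:\operatorname{cf}f(j)\le\theta\}$ is in $J'$. The set $\mathfrak a=\{\operatorname{cf}f(j):j\notin W_0\}$ is progressive. Fix increasing cofinal maps $c_j:\operatorname{cf}f(j)\to f(j)$. As $|W|<\min\mathfrak a$, every member of $\prod_{j\notin W_0}f(j)$ is bounded by a function
$$j\mapsto c_j\bigl(p(\operatorname{cf}f(j))\bigr),\qquad p\in\textstyle\prod\mathfrak a.$$

By (F1) and $\otimes$, the set $\{j:\operatorname{cf}f(j)\in\mathfrak b\}$ is therefore in $J'$ for every $\mathfrak b\in J_{<\lambda^+}[\mathfrak a]$. By (F1) again, $\prod f/J'$ is $\lambda^+$-directed.

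Choose $e\in\prod f$ bounding $\{h_\alpha:\alpha<\lambda\}$ modulo $J'$, and put $X_j=e(j)+\omega<f(j)$. Clauses (a) and (b) hold. Clause (c) follows from $|X_j|<f(j)$ and the definition of $J'$. $\square_{1.5}$

**1.6 Proof of 1.2.** Fix the sequence $\langle\kappa_n\rangle$ and argue by induction on $\lambda$. By 1.3(1) we may assume $2^{\kappa_n}<\lambda$ for all $n$. By 1.3(3) we may then assume that the hypothesis of 1.5 holds for some $\theta=\kappa_k$. Take $W,J,J',X_j,h_\alpha$ from 1.5.

For each $j\in W$, the induction hypothesis for $|X_j|$ gives a number $m(j)$. Since $J'$ is proper and $\aleph_1$-complete, there is $m\ge k$ with
$$C=\{j:m(j)\le m\}\notin J'.$$
We show that this $m$ works. Fix $n$, and write $\kappa=\kappa_n$ and $\tau=\kappa_m$. For $j\in C$ let $T_j$ and $\langle F^j_t:t\in T_j\rangle$ witness $\kappa\to_{X_j}\tau$.

*The partial functions.* For each $B\subseteq C$ with $B\notin J'$, choose a maximal family $M_B$ of pairwise $J$-different members of $\prod_{j\in B}T_j$. As $|T_j|\le|X_j|$, clause 1.5(c) gives $|M_B|\le\lambda$. Let $S$ be the set of all restrictions of members of the $M_B$ to sets not in $J$. Then $|S|\le\lambda\cdot2^\theta=\lambda$.

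For $s\in S$ define a partial function $\hat s$ from $C\times\tau$ to $\lambda$ by
$$\hat s(j,\xi)=s(j)(\xi)\qquad(j\in\operatorname{dom}s,\ \xi\in\operatorname{dom}s(j)).$$
It is nonempty, and it determines $s$ because every $s(j)$ is nonempty. Put $T=\{\hat s:s\in S\}$.

*Decoding.* For $s\in S$ and $\zeta<\kappa$, let $F_{\hat s}(\zeta)$ be the $\alpha<\lambda$ such that
$$h_\alpha(j)=F^j_{s(j)}(\zeta)\quad\text{for all }j\in\operatorname{dom}s.$$
There is at most one such $\alpha$, by 1.5(a) and $\operatorname{dom}s\notin J$. If there is none, let the value be $0$.

*Codes.* Let $x:\kappa\to\lambda$. For $j\in C$ define $x_j:\kappa\to X_j$ by letting $x_j(\zeta)=h_{x(\zeta)}(j)$ if this value is in $X_j$, and $x_j(\zeta)=0$ otherwise. Let $y_j:\tau\to X_j$ code $x_j$, and put $y(j,\xi)=y_j(\xi)$. The domain of $y$ has size $\tau$. We check that $y$ codes $x$.

Fix $\zeta<\kappa$ and let $\alpha=x(\zeta)$. By 1.5(b), the set $B=\{j\in C:h_\alpha(j)\in X_j\}$ is not in $J'$. For $j\in B$ choose $r(j)\in T_j$ with
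$$r(j)\subseteq y_j,\qquad F^j_{r(j)}(\zeta)=x_j(\zeta)=h_\alpha(j).$$
By maximality, $r$ agrees with a member of $M_B$ on some $B'\notin J$. So $s=r\restriction B'$ belongs to $S$. Now $\hat s\subseteq y$ and $F_{\hat s}(\zeta)=\alpha$, as required. $\square_{1.2}$

## §2 The main theorem in pcf terms

Throughout this section $\mu$ is an arbitrary singular cardinal. The labels will now be members of a pcf ideal, so that pcf theory can be used to count them.

**2.1 Theorem.** *For every regular $\Lambda>\mu$ there is an infinite $\tau<\mu$ with the following property. For every admissible $\mathfrak a\subseteq\Lambda$ there are an admissible $\mathfrak c\subseteq\Lambda$ of size at most $\tau$ and $\Lambda$-small sets $Z_\chi\subseteq\mathfrak c$, for $\chi\in\mathfrak a$, such that for all $\mathfrak a'\subseteq\mathfrak a$,*
$$\bigcup_{\chi\in\mathfrak a'}Z_\chi\text{ is $\Lambda$-small}\ \Longrightarrow\ \mathfrak a'\text{ is $\Lambda$-small}.$$

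We need an observation on ranks and a claim. For a proper $\aleph_1$-complete ideal $J$ on $W$ and an ordinal function $f$ on $W$, the Galvin–Hajnal rank is
$$\|f\|_J=\sup\{\|g\|_J+1:g<_Jf\}.$$
For the improper ideal let the rank be $\infty$. The rank is nondecreasing in both $f$ and $J$. Write $J\restriction C=\{B\subseteq W:B\cap C\in J\}$.

**2.2 Observation.** *We have $\|f\|_J=\min_i\|f\|_{J_i}$ in each of the following cases.*

1. *$J$ is the intersection of finitely many $\aleph_1$-complete ideals $J_i$.*
2. *$J$ is $\sigma$-complete with $\sigma>\aleph_0$, and $J_i=J\restriction C_i$ for a partition of $W$ into fewer than $\sigma$ sets $C_i$.*

*Proof.* In both cases $J=\bigcap_iJ_i$, which gives one inequality. For the other we show by induction on $\alpha$, for all $f$, that if every $\|f\|_{J_i}\ge\alpha$, then $\|f\|_J\ge\alpha$.

Given $\beta<\alpha$, choose $g_i<_{J_i}f$ with $\|g_i\|_{J_i}\ge\beta$. Change $g_i(j)$ to $0$ wherever $g_i(j)\ge f(j)$. In case (1) let $g=\max_ig_i$. In case (2) let $g$ agree with $g_i$ on $C_i$.

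Then $g<f$ outside $\{j:f(j)=0\}$, and this set belongs to every $J_i$. So $g<_Jf$. Also $g\ge_{J_i}g_i$ for every $i$, so $\|g\|_J\ge\beta$ by induction. $\square$

**2.3 Claim.** *For every regular $\Lambda>\mu$ there is an infinite $\tau<\mu$ such that for every admissible $\mathfrak a\subseteq\Lambda$ there is a family $\mathcal R$ of at most $\tau$ admissible sets satisfying:*

> $\oplus$ *For each $\chi\in\mathfrak a$ there is $\mathcal S\subseteq\mathcal R$ such that $\bigcup\mathcal S$ is $\Lambda$-small and $\chi\in\operatorname{pcf}(\bigcup\mathcal S)$.*

*Proof.* We use induction on $\Lambda$, and "small" means $\Lambda$-small.

Suppose first that, for some $\tau<\mu$, every admissible subset of $\Lambda$ is a union of at most $\tau$ small sets. Then these sets serve as $\mathcal R$. This covers the case $\Lambda<\mu^{+\mu}$.

Otherwise $\Lambda>\mu^{+\mu}$, and some admissible $W\subseteq\Lambda$ is not a union of $\operatorname{cf}\mu$ small sets. Since $W$ is a union of $\operatorname{cf}\mu$ sets of size less than $\mu$, we may take $|W|<\mu$. Put $\sigma=(\operatorname{cf}\mu)^+$.

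Call $(J,f)$ a *witness* if:

- $J$ is a proper $\sigma$-complete ideal on $W$;
- $f$ maps $W$ to regular cardinals in $(\mu,\Lambda)$;
- $B\in J$ whenever $f[B]$ is small.

The identity function, together with the $\sigma$-complete ideal generated by the small sets, is a witness. Choose a witness with $\|f\|_J$ minimal.

The induction hypothesis for $f(j)$ gives a cardinal $\tau_j<\mu$. Partition $W$ into $\operatorname{cf}\mu$ sets, on each of which the $\tau_j$ are bounded below $\mu$. By 2.2(2), one of these sets, $C$, has $\|f\|_{J\restriction C}=\|f\|_J$. Replace $J$ by $J\restriction C$. The pair is still a witness of minimal rank. We show that
$$\tau=|W|+\sup_{j\in C}\tau_j$$
is as required.

Let $\mathfrak a\subseteq\Lambda$ be admissible. By (F1), applied to $f[W]$, the product $\prod f/J$ is $\Lambda$-directed. So for each $\chi\in\mathfrak a$, (F3) gives regular $g_\chi(j)<f(j)$ with $\operatorname{tcf}(\prod g_\chi/J)=\chi$. By (F3) and $\sigma$-completeness, the complement of
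$$B_\chi=\{j\in C:g_\chi(j)>\mu\}$$
belongs to $J$.

For $j\in C$, apply the induction hypothesis at $f(j)$ to the admissible set $\{g_\chi(j):\chi\in\mathfrak a,\ j\in B_\chi\}$, obtaining a family $\mathcal R_j$. Put $\mathcal R=\bigcup_{j\in C}\mathcal R_j$, so $|\mathcal R|\le\tau$.

Fix $\chi\in\mathfrak a$. For $j\in B_\chi$ choose $\mathcal S_j\subseteq\mathcal R_j$ such that $\mathfrak s_j=\bigcup\mathcal S_j$ is $f(j)$-small and $g_\chi(j)\in\operatorname{pcf}(\mathfrak s_j)$. It suffices to prove:

> $\boxtimes$ There is $B\subseteq B_\chi$ with $B\notin J$ such that $\bigcup_{j\in B}\mathfrak s_j$ is small.

Indeed, for such a $B$, (F1) gives
$$\chi\in\operatorname{pcf}(g_\chi[B])\subseteq\operatorname{pcf}\Bigl(\bigcup_{j\in B}\mathfrak s_j\Bigr),$$
so $\mathcal S=\bigcup_{j\in B}\mathcal S_j$ satisfies $\oplus$.

Suppose $\boxtimes$ fails. Apply (F4) to the $\mathfrak s_j$, and add $g_\chi(j)$ to the $j$-th resulting set. We get nonempty finite sets $\mathfrak b_j\subseteq\operatorname{pcf}(\mathfrak s_j)\subseteq f(j)$ such that
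$$B\subseteq B_\chi\ \text{ and }\ \bigcup_{j\in B}\mathfrak b_j\text{ small}\quad\Longrightarrow\quad B\in J.\tag{1}$$

By 2.2(2) there is $k$ such that $D=\{j\in B_\chi:|\mathfrak b_j|=k\}$ satisfies $\|f\|_{J\restriction D}=\|f\|_J$. Write $\mathfrak b_j=\{b_\ell(j):\ell<k\}$ for $j\in D$, and put $b_\ell(j)=\mu^+$ for $j\notin D$. Let $J_\ell$ be the $\sigma$-complete ideal generated by $J\restriction D$ and the sets $B$ for which $b_\ell[B]$ is small.

We have $\bigcap_{\ell<k}J_\ell=J\restriction D$. To see this, let $B$ belong to every $J_\ell$, and take a common refinement of the $k$ decompositions showing this. Apart from a set in $J$, the set $B\cap D$ is then a union of fewer than $\sigma$ sets on each of which all the $b_\ell$ have small range. Each of these sets is in $J$ by (1), so $B\cap D\in J$.

By 2.2(1), some $\ell$ has $\|f\|_{J_\ell}=\|f\|_J$. In particular $J_\ell$ is proper, so $(J_\ell,b_\ell)$ is a witness. But $b_\ell<_{J_\ell}f$, so $\|b_\ell\|_{J_\ell}<\|f\|_J$. This contradicts minimality. $\square_{2.3}$

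*Proof of 2.1.* If $\Lambda<\mu^{+\mu}$, let $\tau<\mu$ be infinite and at least the number of regular cardinals in $(\mu,\Lambda)$. Take $\mathfrak c=\mathfrak a$ and $Z_\chi=\{\chi\}$.

Otherwise take $\tau$ and $\mathcal R$ from 2.3, and let $\mathcal S_\chi$ witness $\oplus$ for $\chi$. After discarding unused members, all members of $\mathcal R$ are $\Lambda$-small. Let $\langle\mathfrak b_R:R\in\mathcal R\rangle$ be given by (F4), and put
$$\mathfrak c=\bigcup_{R\in\mathcal R}\mathfrak b_R,\qquad Z_\chi=\bigcup_{R\in\mathcal S_\chi}\mathfrak b_R.$$
Each $Z_\chi$ is $\Lambda$-small. If $\bigcup_{\chi\in\mathfrak a'}Z_\chi$ is $\Lambda$-small, then so is $\mathfrak s=\bigcup_{\chi\in\mathfrak a'}\bigcup\mathcal S_\chi$. Since $\mathfrak a'\subseteq\operatorname{pcf}(\mathfrak s)$, the set $\mathfrak a'$ is $\Lambda$-small by (F1). $\square_{2.1}$

**2.4 Proof of 0.2.** Here "small" means $\lambda^+$-small. Every set of size $\mu$ splits into $\operatorname{cf}\mu$ smaller sets. So by (F2), with $\kappa=\mu$, clause (a) is equivalent to:

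> (a′) For some $\sigma<\mu$, every admissible subset of $\lambda^+$ is a union of fewer than $\sigma$ small sets.

If $\lambda<\mu^{+\mu}$, there are fewer than $\mu$ regular cardinals in $(\mu,\lambda]$. Then (a′) holds, and (b) holds by (F1). So assume $\lambda\ge\mu^{+\mu}$.

Assume (a′), and let $\mathfrak c$ and $\mathcal X$ be as in (b). Take finite sets $\mathfrak b_X$, for $X\in\mathcal X$, from (F4). Cover their union by a family $\mathcal E$ of fewer than $\mu$ small sets, closed under finite unions. Each $\mathfrak b_X$ is included in some $E\in\mathcal E$. By (F4), the sets
$$\bigcup\{X\in\mathcal X:\mathfrak b_X\subseteq E\}\qquad(E\in\mathcal E)$$
are small, and they form the required $\mathcal X'$.

Conversely, suppose (a′) fails. The union of one counterexample for each $\sigma<\mu$ is an admissible set $\mathfrak a$ which is not a union of fewer than $\mu$ small sets. Take $\mathfrak c$ and $Z_\chi$ from 2.1, with $\Lambda=\lambda^+$.

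If (b) held, it would give a family $\mathcal X'$ for $\mathcal X=\{Z_\chi:\chi\in\mathfrak a\}$. The sets $\{\chi\in\mathfrak a:Z_\chi\subseteq X'\}$, for $X'\in\mathcal X'$, would then be small and would cover $\mathfrak a$. This is a contradiction. $\square_{0.2}$

## §3 Applications

Let
$$S(\lambda)=\{\nu\le\lambda:\nu\text{ is a singular cardinal and }\operatorname{pp}(\nu)>\lambda\}.$$
Shelah's weak hypothesis asserts, among other things, that such sets are countable. It can fail [Gi]. We show that a much weaker bound, assumed at $\lambda$ alone, gives the revised GCH for $\lambda$.

**3.1 Claim.** *Let $\mu$ be singular and $\lambda>\mu$. There is $\tau<\mu$ with the following property. Suppose $\kappa\in(\tau,\mu)$ is regular, and some admissible $\mathfrak a\subseteq\lambda^+$ is not a union of fewer than $\kappa$ sets that are $\lambda^+$-small. Then:*

*(a) some admissible $\mathfrak c$ of size at most $\tau$ has $|\operatorname{pcf}(\mathfrak c)\cap\lambda^+|\ge\kappa$;*

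*(b) $|S(\lambda)|\ge\kappa$.*

*Proof.* Again "small" means $\lambda^+$-small. If $\lambda<\mu^{+\mu}$, the statement is vacuous for large $\tau$. Otherwise take $\tau$, $\mathfrak c$ and $Z_\chi$ from 2.1. Apply (F4) to the sets $Z_\chi$, obtaining finite sets $\mathfrak b_\chi$, and put
$$\mathfrak d=\bigcup_{\chi\in\mathfrak a}\mathfrak b_\chi\subseteq\operatorname{pcf}(\mathfrak c)\cap\lambda^+.$$
The set $\mathfrak d$ is admissible. It is not a union of fewer than $\kappa$ small sets. Otherwise, closing such a cover under finite unions and using (F4) and 2.1, we would get such a cover of $\mathfrak a$. In particular $|\mathfrak d|\ge\kappa$, which proves (a).

Let $\rho$ be least such that $\mathfrak d\cap\rho$ is not a union of fewer than $\kappa$ small sets. Then $\mu<\rho\le\lambda$ and $\operatorname{cf}\rho\ge\kappa$. For (b) we show that $S(\lambda)\cap\rho$ is unbounded in $\rho$.

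Fix $\beta\in[\mu,\rho)$. The set $\mathfrak d\cap(\beta,\rho)$ is not small. By localization it has a subset of size at most $\tau$ which is not small, and this subset is bounded in $\rho$. So there is a least $\nu<\rho$ such that some set $\mathfrak e$ of at most $\tau$ regular cardinals in $(\beta,\nu)$ is not small. By minimality, $\mathfrak e$ is cofinal in $\nu$ and its bounded subsets are small. Thus $\operatorname{cf}\nu\le\tau$ and $\operatorname{pp}_\tau(\nu)>\lambda$.

For $\gamma<\nu$ we have $\operatorname{pcf}(\mathfrak e\cap\gamma)\subseteq\nu$. Otherwise the least $\nu'$ with $\operatorname{pcf}(\mathfrak e\cap\nu')\not\subseteq\nu$ lies in $(\beta,\nu)$, has cofinality at most $\tau$, and satisfies $\operatorname{pp}_\tau(\nu')\ge\nu$. Then $\operatorname{pp}_\tau(\nu')>\lambda$ by (F5), contradicting the minimality of $\nu$.

Finally apply (F4) to the sets $\mathfrak e\cap\gamma$, with $\gamma$ ranging over a cofinal subset of $\nu$ of size $\operatorname{cf}\nu$. We obtain a set of at most $\operatorname{cf}\nu$ regular cardinals in $(\beta,\nu)$ which is not small. Its bounded subsets are small by the choice of $\nu$. Hence $\operatorname{pp}(\nu)>\lambda$. $\square_{3.1}$

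**3.2 Conclusion.** *If $\mu$ is singular and $|S(\lambda)|<\mu<\lambda$, then 0.2(a) holds. In particular, if $|S(\lambda)|<\aleph_\omega<\lambda$, then $\lambda^{[\aleph_n]}=\lambda$ for all large enough $n$.*

*Proof.* Take a regular $\kappa<\mu$ above both $|S(\lambda)|$ and the $\tau$ of 3.1. By 3.1(b), statement (a′) of 2.4 holds with $\sigma=\kappa$.

For the last assertion, replace each $P\in\mathcal P$ by a cofinal subset of $[P]^{\le\aleph_n}$. As $|P|<\aleph_\omega$, there is one of size less than $\aleph_\omega$. $\square$

**3.3 Conclusion.** *For every $\lambda$, all but finitely many regular $\kappa$ with $2^\kappa\le\lambda<\lambda^{[\kappa]}$ satisfy both of the following:*

*(a) some progressive $\mathfrak c$ has $|\mathfrak c|<\kappa\le|\operatorname{pcf}(\mathfrak c)\cap\lambda^+|$;*

*(b) $\kappa\le|S(\lambda)|$.*

*In particular, if $S(\lambda)$ is countable, then $\lambda^{[\kappa]}=\lambda$ for all but finitely many regular $\kappa$ with $2^\kappa\le\lambda$.*

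*Proof.* Suppose $\kappa_0<\kappa_1<\cdots$ are uncountable counterexamples, and let $\mu=\sup_n\kappa_n$. By (F2) there is a set $\mathfrak a_n$ of at most $\kappa_n$ regular cardinals in $(\kappa_n,\lambda]$ which is not a union of fewer than $\kappa_n$ sets that are $\lambda^+$-small.

For $m\ge n$ the set $\mathfrak a_n\cap\kappa_m$ is $\lambda^+$-small, since its product has size at most $2^{\kappa_m}\le\lambda$. So we may remove $\mathfrak a_n\cap\mu$ from $\mathfrak a_n$. It follows that $\lambda>\mu$, and each $\mathfrak a_n$ is now admissible.

By 3.1, both (a) and (b) hold for $\kappa_n$ once $n$ is large enough. This is a contradiction. $\square$
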